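\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem*{assumptions}{The Assumptions}
\theoremstyle{remark}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\htop}{h_{\operatorname{top}}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\inter}{\operatorname{int}}
\newcommand{\id}{\operatorname{id}}

\begin{document}

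\title[Entropy and degree of expanding branched coverings]{Entropy and Degree of Expanding Branched Covering Maps in Higher Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In dimensions one and two, the topological entropy of an expanding branched covering map is the logarithm of its degree. We show that this fails in every higher dimension. For all $n\geq3$, $d\geq4$, and every real number $h$ with $\log3<h\leq\log d$, there is an expanding branched covering map of $S^n$ of degree $d$ and entropy $h$. We also construct such maps with entropy below the logarithm of the degree and without periodic branch points. Consequently, the canonical measure of Ha\"issinsky and Pilgrim can give the branch set a mass arbitrarily close to $1$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The topological entropy of a map measures how many of its orbits can be told apart, while the degree counts the preimages of a typical point. It is a classical problem to decide when the second quantity controls the first. M.~Misiurewicz and F.~Przytycki proved that $\htop(f)\geq\log|\deg f|$ for every $C^1$ self-map of a closed oriented manifold \cite{MP77}. This is the top-dimensional case of M.~Shub's entropy conjecture \cite{Sh74}. For rational maps equality holds \cite{Gr03,Ly83}. The inequality is false for continuous maps: $z\mapsto2z^2/|z|$ has degree $2$ and entropy $0$ on the Riemann sphere.

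In this example the backward orbits collapse to a single point, and one may hope that expansion can take the place of smoothness. A \emph{branched covering map} is a continuous, open, finite-to-one, orientation-preserving map. It is \emph{expanding} if the components of the iterated preimages of small sets shrink to points uniformly (Definition~\ref{defExp}). P.~Ha\"issinsky and K.~Pilgrim developed the general theory of these maps \cite{HP09}. To each of them they attached a canonical invariant measure $\mu_f$, and they proved
\begin{equation}\label{eqHP}
\log\deg f-\int\log\deg_f(x)\,\mathrm{d}\mu_f(x)\ \leq\ \htop(f)\ \leq\ \log\deg f,
\end{equation}
where $\deg_f$ is the local degree. So $\htop(f)=\log\deg f$ whenever $\mu_f$ vanishes on the branch set $B_f$ \cite[Proposition~3.4.10]{HP09}.

The formula $\htop(f)=\log\deg f$ is known when the iterates have uniformly bounded degree on the pullbacks of small sets \cite{HP09}. It holds for expanding Thurston maps \cite{BM17,HP09}, and in fact always in dimension at most two (Remark~\ref{rmLow}). The thermodynamic formalism of \cite{DPTUZ21} assumes that the branch set is finite, which in higher dimensions forces it to be empty. Higher-dimensional analogues of expanding Thurston maps are studied in \cite{LPZ25}, and the hypothesis that the branch set is null reappears for uniformly quasiregular maps in \cite{KOPS21}. These works leave open whether expansion alone implies $\mu_f(B_f)=0$, or at least $\htop(f)=\log\deg f$.

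We show that it does not. Above $\log3$, the upper bound in \eqref{eqHP} is the only relation between entropy and degree.

\begin{theorem}\label{thmA}
Let $n\geq3$ and $d\geq4$ be integers, and let $h$ be a real number with $\log3<h\leq\log d$. Then there is an expanding branched covering map $f\colon S^n\to S^n$ with $\deg f=d$ and $\htop(f)=h$.
\end{theorem}

In the planar example above, the entropy is lost at a fixed branch point. Our second theorem shows that periodic branch points are not needed for a loss, and that the phenomenon is not special to spheres.

\begin{theorem}\label{thmB}
Let $M$ be a closed connected oriented Riemannian manifold of dimension $n\geq3$, and $F\colon M\to M$ a branched covering map with $B_F\neq\emptyset$. Suppose that there are $\lambda\in(0,1)$ and $\delta>0$ such that
\begin{equation}\label{eqOneStep}
\diam K\leq\lambda\diam F(K)\quad\text{for all connected $K$ with }\diam F(K)\leq\delta.
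\end{equation}
Then there are homeomorphisms $\varphi$ of $M$, arbitrarily close to the identity, such that $f=\varphi\circ F$ is expanding, has no periodic branch points, and satisfies $\htop(f)<\log\deg f$.
\end{theorem}

On $S^n$, the hypothesis holds for high iterates of the maps in Lemma~\ref{lmLattes}. Combining the two theorems with \eqref{eqHP} and \cite{MP77} gives the following.

\begin{cor}
Let $f$ be a map from Theorem~\ref{thmA} with $h<\log d$, or a map from Theorem~\ref{thmB}. Then
\[
\mu_f(B_f)\geq1-\frac{\htop(f)}{\log\deg f}>0,
\]
and $f$ is not topologically conjugate to a $C^1$ map. In particular, on $S^n$ with $n\geq3$, the number $\mu_f(B_f)$ can be arbitrarily close to $1$.
\end{cor}

The closest earlier phenomenon known to us is non-archimedean. C.~Favre and J.~Rivera-Letelier proved an analogue of \eqref{eqHP} on the Berkovich line, and found rational maps there with positive entropy below the logarithm of the degree \cite{FRL10}. That space is a tree, on which the local degree can exceed $1$ along whole segments.

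Our construction rests on a related feature of dimension $n\geq3$: the set of branch values has no isolated points. We first allow the inverse of the map to degenerate, by collapsing a ball to a branch value. A backward orbit that passes through the collapse has fewer choices than the degree suggests. It also forgets its past, so that for a long time it stays in a known finite set. We can therefore undo the collapse, and instead collapse tiny balls around this finite set to \emph{distinct} branch values, with almost no effect on the number of backward orbits. In the limit the degeneration disappears, but the loss of entropy remains.

Several ingredients are borrowed. The Baire category passage from cell-like maps to homeomorphisms is standard in decomposition theory \cite{Da86}. Raising the degree by inserting sheets goes back at least to \cite{BE79}, and is used in dynamics in \cite{PT98}. We count the leaves of a preimage tree by distributing a unit mass over it, and we use that orbits return rarely to the places where the tree branches heavily. Both devices appear in Z.~Li's work on tail entropy \cite{Li15}. Weights that depend on the time since a marker, as in Section~\ref{sctA}, are in the spirit of \cite{Ho77}.

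We do not settle the following two questions.

\begin{question}
Can an expanding branched covering map of $S^n$, $n\geq3$, have arbitrarily small entropy?
\end{question}

\begin{question}
Can the maps in Theorem~\ref{thmA} be chosen quasiregular?
\end{question}

The paper is organized as follows. Section~\ref{sctNot} fixes notation. Section~\ref{sctBC} collects facts on branched covering maps and constructs two models. Section~\ref{sctAss} describes the setting shared by the two proofs, and Section~\ref{sctDeg} develops the approximation by degenerate maps in that setting. Theorem~\ref{thmA} is proved in Section~\ref{sctA} and Theorem~\ref{thmB} in Section~\ref{sctB}.

\section{Notation}\label{sctNot}

Throughout, $M$ is a closed connected oriented smooth $n$-manifold with a Riemannian distance $\rho$. Open and closed balls are written $B(x,r)$ and $\overline B(x,r)$. For self-maps $g,g'$ of $M$ we put $\|g-g'\|=\sup_x\rho(g(x),g'(x))$, and $\Lip(g)$ is the least Lipschitz constant of $g$. We write $O'\Subset O$ if $O'$ and $O$ are open and $\overline{O'}\subseteq O$. We identify $S^n$ with $\R^n\cup\{\infty\}$, with $|\infty|=\infty$, and denote the chordal metric by $\chi$. The word consisting of $b$ zeros is $0^b$.

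\section{Branched covering maps}\label{sctBC}

Let $f\colon M\to M$ be a branched covering map. Its local degrees add up to $\deg f$ on each fiber. The branch set $B_f=\{x\mid\deg_f(x)>1\}$ is the closed set on which $f$ is not a local homeomorphism, and the set $f(B_f)$ of \emph{branch values} is nowhere dense. See \cite{Va66} and \cite[Chapter~I]{Ri93}.

\begin{lemma}\label{lmBasic}
Let $f\colon M\to M$ be a branched covering map.
\begin{enumerate}
\item[(i)] The map $y\mapsto f^{-1}(y)$ is continuous in the Hausdorff metric.
\item[(ii)] If $K$ is a continuum, then $f$ maps each component of $f^{-1}(K)$ onto $K$.
\item[(iii)] For each $\epsilon>0$ there is $\delta>0$ such that $\diam K<\epsilon$ whenever $K$ is connected and $\diam f(K)<\delta$.
\item[(iv)] If $n\geq3$, then $f(B_f)$ has no isolated points.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) holds because $f$ is open and $M$ is compact. Part (ii) is Whyburn's theorem on open maps of compacta \cite[Chapter~VIII]{Wh42}. If (iii) failed, a Hausdorff limit would give a nondegenerate continuum in a fiber. Finally, suppose that $x\in B_f$ and that $f(x)$ is an isolated branch value. A connected punctured neighborhood of $x$ then covers a small punctured ball with degree $\deg_f(x)>1$. This is impossible, as the punctured ball is simply connected.
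\end{proof}

\begin{definition}\label{defExp}
A branched covering map $f$ is \emph{expanding} if for some $\delta>0$,
\[
\lim_{k\to\infty}\sup\bigl\{\diam K\bigm| K\text{ connected},\ \diam f^k(K)\leq\delta\bigr\}=0 .
\]
It is \emph{metrically expanding} if there are $C\geq1$, $\lambda\in(0,1)$, and $\delta>0$ such that $\diam K\leq C\lambda^k\diam f^k(K)$ for all $k$ and all connected $K$ with $\diam f^k(K)\leq\delta$.
\end{definition}

The first condition is the Expansion axiom of \cite{HP09}. By lifting chains of short arcs with Lemma~\ref{lmBasic}(ii), we see that it makes $f^{-k}(y)$ arbitrarily dense for large $k$, uniformly in $y$. So the Irreducibility axiom of \cite{HP09} holds too. The second condition implies the first and is invariant under bi-Lipschitz conjugacy. All maps constructed below are metrically expanding.

For an expanding map $f$, the measure $\mu_f$ of \cite[Section~3.4]{HP09} is an invariant Borel probability measure that satisfies \eqref{eqHP} and $f^*\mu_f=(\deg f)\mu_f$. It plays no role in the proofs of Theorems~\ref{thmA} and~\ref{thmB}.

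\begin{rem}\label{rmLow}
We have $\mu_f(\{x\})=\deg_f(x)\,\mu_f(\{f(x)\})/\deg f$. If $\mu_f$ had atoms, those of maximal mass would therefore include a totally invariant cycle, contrary to the density of preimages. For $n\leq2$ the set $B_f$ is finite, so \eqref{eqHP} gives $\htop(f)=\log\deg f$.
\end{rem}

Our first model is a map of Latt\`es type, as in \cite{Ma97}.

\begin{lemma}\label{lmLattes}
For all $n,d\geq2$ there is a metrically expanding branched covering map $L_d\colon S^n\to S^n$ of degree $d$ and entropy $\log d$. Moreover, there is a non-periodic point $a$ with an open neighborhood $U$ such that $L_d|_U$ is bi-Lipschitz and $\bigcup_{i\geq0}L_d^{-i}(U)$ contains no branch value.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the group of maps $x\mapsto Dx+v$, where $v\in2\Z^n$ and $D$ is diagonal with entries $\pm1$ and $\det D=1$. Let $\pi\colon\R^n\to\R^n/\Gamma$ be the projection. The quotient consists of two cubes glued along their boundaries, so it is bi-Lipschitz equivalent to $S^n$. Put
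\[
T(x_1,\dots,x_n)=\bigl((-1)^{n-1}d\,x_n,\,x_1,\dots,x_{n-1}\bigr).
\]
Then $\det T=d$, $T^n=\pm d\cdot\id$, and $T\Gamma T^{-1}$ has index $d$ in $\Gamma$. So $T$ induces a branched covering map $L_d$ of degree $d$. It is a finite-to-one factor of an expanding toral endomorphism of degree $d$, and hence has entropy $\log d$.

Each ball of radius $1$ in $\R^n$ contains at most $m_0$ points of a $\Gamma$-orbit, for some constant $m_0$. If $B$ is a ball of radius $r<1/(2m_0)$ in the quotient, then the components of $\pi^{-1}(B)$ have diameter at most $2m_0r$. The components of $L_d^{-k}(B)$ are the projections of those of $T^{-k}\pi^{-1}(B)$, so they have diameter at most $2m_0r\,d^{-\lfloor k/n\rfloor}$. Thus $L_d$ is metrically expanding.

Let $\Sigma$ be the projection of the set of points with some integer coordinate. It is closed, forward invariant, and contains the branch values. Take $a=\pi(x)$, where all coordinates of $x$ are irrational, and let $U$ be a small neighborhood of $a$ disjoint from $\Sigma$.
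\end{proof}

The second model will be used to insert new sheets.

\begin{lemma}\label{lmModel}
For $n\geq3$ and $q\geq2$ there is a branched covering map $G\colon S^n\to S^n$ of degree $q+1$ with the following properties.
\begin{enumerate}
\item[(i)] $G(x)=x$ for $|x|\geq1$.
\item[(ii)] There is an arc $V_1\subseteq\{|x|\geq3\}$ containing $\infty$, each point of which has exactly one preimage in $\{|x|\leq1\}$.
\item[(iii)] For some constant $C$, we have $\diam K\leq C\diam G(K)$ for all connected $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
The polynomial $z^q(z-1)$ is simplicial for suitable triangulations of two copies of $S^2$. Its join with the identity of $S^{n-3}$ is a simplicial branched covering map $G_1$ of degree $q+1$ between PL $n$-spheres. The points of $\{0\}*S^{n-3}$ near $0$ have exactly two preimages, and $G_1$ is a local homeomorphism at the preimage $1$ of $0$.

Choose a PL ball neighborhood $D$ of $1$ that is mapped homeomorphically onto a PL ball $D'$. By Newman's theorem \cite[Chapter~3]{RS72}, the closures of the complements of $D$ and $D'$ are PL balls. So $(G_1|_D)^{-1}$ extends by coning to a PL homeomorphism $H$ between the spheres. The map $G=G_1\circ H$ is the identity on $D'$. Identify its domain with $S^n$ by a bi-Lipschitz map sending $0$ to $\infty$. After a dilation, (i) and (ii) hold.

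Finally, $G$ is bi-Lipschitz on each of finitely many closed sets $\Delta$ that cover $S^n$. A connected set $K$ satisfies $\diam K\leq\sum_\Delta\diam(K\cap\Delta)$, which gives (iii).
\end{proof}

\section{The Assumptions}\label{sctAss}

Both theorems are proved by modifying a fixed map in the following setting.

\begin{assumptions}\quad
\begin{enumerate}
\item $n\geq3$, and $F\colon M\to M$ is a branched covering map of degree $d\geq2$.
\item $\Omega\subseteq M$ is open and connected, and $N\subseteq M$ is a closed set such that $A=N\cap F^{-1}(\Omega)$ is open and nonempty.
\item $Q\subseteq\Omega$ is compact, and $V\subseteq Q$ is a nonempty compact set without isolated points.
\item $\Lambda>1$ is a constant.
\end{enumerate}
\end{assumptions}

Note that $A$ is both open and closed in $F^{-1}(\Omega)$. Only the inverse branches of $F$ with values in $A$ will be changed. In the applications, $V$ consists of values at which some of these branches coincide.

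\section{Degenerate approximations}\label{sctDeg}

The Assumptions are in force throughout this section.

\subsection{Basic concepts}

Let $\GG$ be the set of $\Lambda$-Lipschitz maps $g\colon M\to M$ of degree one such that $g(Q)\subseteq Q$ and $g=\id$ outside $Q$. It is compact in the uniform metric. For $g\in\GG$ and $y\in M$ put
\[
\Psi_g(y)=\bigl(F^{-1}(y)\setminus A\bigr)\cup\bigl(F^{-1}(g(y))\cap A\bigr).
\]
This is a nonempty set with at most $d$ elements, and it equals $F^{-1}(y)$ for $y\notin Q$. Since $A$ is open and closed in $F^{-1}(\Omega)$, Lemma~\ref{lmBasic}(i) shows that $(g,y)\mapsto\Psi_g(y)$ is continuous in the Hausdorff metric. It is then uniformly continuous.

If $g\in\GG$ is a homeomorphism, we define $f_g=g^{-1}\circ F$ on $A$ and $f_g=F$ elsewhere. This map agrees with $F$ outside the compact subset $A\cap F^{-1}(Q)$ of $A$. It is a branched covering map of degree $d$, and $f_g^{-1}(y)=\Psi_g(y)$ for all $y$.

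A \emph{$g$-path} is a finite or infinite sequence $(y_t)$ with $y_{t+1}\in\Psi_g(y_t)$. The path $(y_0,\dots,y_k)$ has \emph{length} $k$. Two paths are \emph{$\epsilon$-close} if $\rho(y_t,z_t)<\epsilon$ for all $t$. If $g_j\to g$, then each limit of $g_j$-paths is a $g$-path. Put
\[
e(g)=\limsup_{k\to\infty}\frac1k\log\,\sup_{y\in M}\#\{g\text{-paths of length $k$ starting at }y\}.
\]

A \emph{pinching} $\kappa$ is specified by finitely many disjoint closed balls $\overline B(x_i,R_i)\subseteq Q$, with $R_i$ below the injectivity radius, and by numbers $r_i\in(0,R_i)$. It is the identity outside these balls. In normal coordinates at $x_i$ it is given by
\[
\kappa(tu)=p_i(t)u,\qquad p_i(t)=R_i\,\frac{\max\{t-r_i,0\}}{R_i-r_i},\qquad |u|=1,\quad 0\leq t\leq R_i .
\]
Its Lipschitz constant is close to $1$ when all $R_i$ and $r_i/R_i$ are small.

\begin{definition}
A map $g\in\GG$ is \emph{admissible} if $\Lip(g)<\Lambda$ and $g=H\circ\kappa$, where $\kappa$ is a pinching and $H$ is a bi-Lipschitz homeomorphism. The balls $B(x_i,r_i)$ are the \emph{inner balls} of $g$. An inner ball is \emph{active} if its image is a point of $V$. The union of the active balls is denoted by $O_g$.
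\end{definition}

The closed inner balls are exactly the fibers of $g$ with more than one point.

\subsection{Technical lemmas}

\begin{lemma}\label{lmFinite}
Let $k\in\N$ and $\epsilon>0$.
\begin{enumerate}
\item[(i)] There is $\beta>0$ with the following property. If $\|g-g'\|<\beta$ and $\rho(y_0,z_0)<\beta$, then each $g'$-path of length at most $k$ starting at $y_0$ is $\epsilon$-close to a $g$-path starting at $z_0$.
\item[(ii)] Let $g_*\in\GG$ be a homeomorphism. If $g$ is admissible and close enough to $g_*$, then any two $g$-paths of length $k$ that end in the same closed inner ball are $\epsilon$-close.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows by induction from the uniform continuity of $\Psi$. For (ii), let $g\to g_*$. The diameters of the fibers of $g$ tend to $0$, and so does $\rho(y_t,f_{g_*}(y_{t+1}))$, uniformly over all $g$-paths. Now use the uniform continuity of $f_{g_*}$.
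\end{proof}

\begin{lemma}\label{lmLSC}
Let $g\in\GG$ be a homeomorphism such that $f_g$ is expanding, and let $g_j\to g$ in $\GG$. Then $\htop(f_g)\leq\liminf_je(g_j)$.
\end{lemma}

\begin{proof}
Write $f=f_g$ and fix $\epsilon>0$. Expansion and Lemma~\ref{lmBasic}(iii) give $\eta\in(0,\epsilon)$ such that for every $k$, a connected set $K$ with $\diam f^k(K)<\eta$ has $\diam K<\epsilon$. After decreasing $\eta$, there is also $m$ such that these sets have diameter less than $\eta/2$ when $k=m$.

Let $(y_0,\dots,y_m)$ be a $g$-path and let $\rho(y_0,z_0)<\eta$. Join $y_0$ to $z_0$ by a shortest geodesic $\gamma$. The component of $f^{-m}(\gamma)$ containing $y_m$ contains a point of $f^{-m}(z_0)$. So there is a $g$-path starting at $z_0$ that is $\epsilon$-close to $(y_t)$ and ends within $\eta/2$ of $y_m$. If $j$ is large, Lemma~\ref{lmFinite}(i) replaces it by a $g_j$-path starting at $z_0$ that is $2\epsilon$-close to $(y_t)$ and ends within $\eta$ of $y_m$.

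This step can be repeated. Hence each $g$-path, of any length, is $2\epsilon$-close to a $g_j$-path that starts in a fixed finite $\eta$-dense set. The $g$-paths are the reversed orbits of $f$. So the growth rate of $(k,4\epsilon)$-separated sets of $f$ is at most $e(g_j)$ for all large $j$. Let $j\to\infty$ and then $\epsilon\to0$.
\end{proof}

\begin{lemma}\label{lmCompare}
Let $g\in\GG$, let $O\subseteq M$ be open, and let $\mathcal Z$ be a finite family of closed subsets of $M^{k+1}$. There are $O'\Subset O$ and a neighborhood of $g$ with the following property. For each $g'$ in this neighborhood and each $g'$-path $y$ of length $k$, there is a $g$-path $z$ of length $k$ such that
\[
y_t\notin O'\ \Longrightarrow\ z_t\notin O\quad(0\leq t\leq k),\qquad y\in Z\ \Longrightarrow\ z\in Z\quad(Z\in\mathcal Z).
\]
\end{lemma}

\begin{proof}
Exhaust $O$ by an increasing sequence of sets $O_j\Subset O$. If the lemma fails, there are $g_j\to g$ and $g_j$-paths $y^j$ that violate it for $O'=O_j$. A subsequence converges to a $g$-path $z$. For large $j$ in this subsequence, $z_t\in O$ implies $y^j_t\in O_j$, and $z\notin Z$ implies $y^j\notin Z$. This is a contradiction.
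\end{proof}

The next lemma splits active balls. It is essential that the radius $r$ is fixed \emph{before} we prescribe how close $g'$ is to $g$.

\begin{lemma}\label{lmSplit}
Let $g$ be admissible and $S\subseteq O_g$ finite. Let $r>0$ be so small that $2r$ is below the injectivity radius and the balls $\overline B(x,2r)$, $x\in S$, are disjoint and lie in $O_g$. Then $g$ is a uniform limit of admissible maps $g'$ whose inner balls are exactly the balls $B(x,r)$, $x\in S$, and are all active.
\end{lemma}

\begin{proof}
Write $g=H\circ\kappa$, and let $\kappa_S$ be the pinching with centers in $S$ and radii $r$ and $2r$. We work in each ball $B(x_i,R_i)$ separately, in normal coordinates with $x_i=0$.

Let $a_1,\dots,a_m$ be the points of $S$ in $B(0,r_i)$, where $m=0$ is allowed. Choose a diffeomorphism $\psi$ with compact support in $B(0,r_i)$ such that the numbers $t_j=|\psi(a_j)|$ satisfy $0<t_1<\dots<t_m<r_i$. Given a small $\tau>0$, define $t_*\in(r_i,R_i)$ by $p_i(t_*)=\tau$. If $m\geq1$, then $0$ is a non-isolated point of $H^{-1}(V)$. So there are $w_1,\dots,w_m\in H^{-1}(V)$ with $0<|w_1|<\dots<|w_m|<\tau$.

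Let $p$ be the piecewise affine function on $[0,t_*]$ interpolating $p(0)=0$, $p(t_j)=|w_j|$, and $p(t_*)=\tau$. Choose a Lipschitz path $\Theta\colon[0,t_*]\to\operatorname{SO}(n)$ with $\Theta(t_j)\psi(a_j)/t_j=w_j/|w_j|$ and with $\Theta=\id$ on $[r_i,t_*]$. Its Lipschitz constant can be taken independent of $\tau$. Put
\[
\phi(tu)=p(t)\,\Theta(t)u\quad(|u|=1,\ 0\leq t\leq t_*),\qquad\phi=\kappa\ \text{ elsewhere}.
\]
Then $\phi$ is a bi-Lipschitz homeomorphism of $B(0,R_i)$ with $\phi(\psi(a_j))=w_j$. Its Lipschitz constant on $\overline B(0,t_*)$ is $O(\tau)$, because $p$ has slopes $O(\tau)$.

Do this for all $i$, extend $\phi$ and $\psi$ by the identity, and set $g'=(H\circ\phi\circ\psi)\circ\kappa_S$. Outside the balls $B(x_i,t_*)$ we have $g'=g$. On the closure of each of them, $g'$ has Lipschitz constant $O(\tau)$, and both $g$ and $g'$ take values in $H(\overline B(x_i,\tau))$. Since $M$ is a geodesic space, $\Lip(g')\leq\max\{\Lip(g),O(\tau)\}<\Lambda$ for small $\tau$. Also $g'\to g$ as $\tau\to0$, and $g'(a_j)=H(w_j)\in V$.
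\end{proof}

\subsection{Passing to a homeomorphism}

\begin{definition}
Let $O'$ be open and $T\in\N$. An admissible map $g'$ \emph{captures} $(O',T)$ if along every $g'$-path,
\[
y_t\in O',\quad y_{t+1}\in N,\quad y_{t'}\in O',\quad t<t'\leq t+T\qquad\Longrightarrow\qquad y_{t'}\in O_{g'}.
\]
A set $\DD$ of admissible maps is \emph{stable} if for each $g\in\DD$ there are $O'\Subset O_g$, $T\in\N$, and a neighborhood of $g$ in which every admissible map that captures $(O',T)$ belongs to $\DD$.
\end{definition}

The intersection of two stable sets is stable. So is the intersection of a stable set with an open subset of $\GG$.

\begin{prop}\label{propBaire}
If $\DD$ is stable, then the homeomorphisms form a dense $G_\delta$ subset of $\overline\DD$.
\end{prop}

\begin{proof}
For $\epsilon>0$, the maps whose fibers all have diameter less than $\epsilon$ form an open subset of $\GG$. By Baire's theorem it suffices to approximate each $g\in\DD$ by such maps in $\DD$.

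Take $O'$ and $T$ from the definition of stability. The set $S_0=F^{-1}(g(O_g))$ is finite. Let $S$ be the finite set of those points of $O_g$ that lie on a $g$-path of length less than $T$ starting in $S_0$. Choose $r<\epsilon/2$ as in Lemma~\ref{lmSplit}, and smaller than the distance from $O'$ to $M\setminus O_g$. Let $g'$ be given by that lemma and very close to $g$. We claim that $g'$ captures $(O',T)$, so that $g'\in\DD$.

Let $t$ and $t'$ be as in the definition. Since $y_t\in\Omega$ and $y_{t+1}\in N$, we have $y_{t+1}\in A$ and $F(y_{t+1})=g'(y_t)$. This value is very close to $g(y_t)\in g(O_g)$, so $y_{t+1}$ is very close to $S_0$. By Lemma~\ref{lmFinite}(i), the path $(y_{t+1},\dots,y_{t'})$ is $r$-close to a $g$-path starting in $S_0$. The endpoint $z$ of the latter is within $r$ of $O'$, so it lies in $O_g$, and therefore in $S$. Hence $y_{t'}\in B(z,r)\subseteq O_{g'}$.
\end{proof}

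\section{Prescribing the entropy}\label{sctA}

Lemma~\ref{lmLattes} proves Theorem~\ref{thmA} for $h=\log d$. So we fix $n\geq3$, $d\geq4$, and $h\in(\log3,\log d)$, and put $q=d-2$.

\subsection{Inserting sheets}

Let $L=L_2$, $a$, and $U$ be as in Lemma~\ref{lmLattes}. After a M\"obius conjugation and a shrinking of $U$, we may assume that $L(a)=0$ and $L(U)=\{|x|<1\}$. Let $G$ and $V_1$ be as in Lemma~\ref{lmModel}. For a parameter $s\in(0,1)$ put
\[
N=\{x\in U\mid|L(x)|\leq s\},\qquad F(x)=\begin{cases}s\,G(L(x)/s)&\text{if }x\in U,\\ L(x)&\text{if }x\notin U.\end{cases}
\]
Then $F=L$ outside $\inter N$, and $F$ is a branched covering map of degree $q+2=d$. The Assumptions hold with
\[
\Omega=\{|x|>2s\},\qquad Q=\{|x|\geq3s\},\qquad V=sV_1,\qquad\Lambda=2,
\]
where $\rho$ is the pullback of the round distance under $x\mapsto x/s$. Each point of $\Omega$ has at least one and at most $q$ preimages in $A$. It has exactly $q$ if it is not a branch value of $F$, and exactly one if it lies in $V$.

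Let $g_0$ be a pinching with the single center $\infty$, with $\Lip(g_0)<2$, and with radii independent of $s$. Then $O_{g_0}=\{|x|>c_0s\}$ for a constant $c_0>3$.

In the rest of this subsection, diameters are chordal.

\begin{lemma}\label{lmLocal}
There is a constant $C_1\geq1$, independent of $s$, with the following property. Let $g\in\GG$ be a homeomorphism, and let $K$ be a connected set that meets $N$. If $\diam f_g(K)$ is small enough, depending on $s$ and $g$, then
\[
\diam K\leq C_1\Bigl(\sup_{f_g(K)}w^2\Bigr)\diam f_g(K),\qquad\text{where }\ w(x)^2=\frac{s^2(1+|x|^2)}{s^2+|x|^2}.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lmBasic}(iii), the set $K$ is small. So we may assume that $K\subseteq U$, that $K'=L(K)/s$ lies in $\{|x|<2\}$, and that $K$ either lies in $A$ or misses $A\cap F^{-1}(Q)$. Then $F(K)$ equals $g(f_g(K))$ or $f_g(K)$. We use in turn that $L|_U$ is bi-Lipschitz, Lemma~\ref{lmModel}(iii), and that $g$ is $2$-Lipschitz for $\rho$. This gives
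\[
\diam K\lesssim s\diam K'\lesssim s\diam\bigl(F(K)/s\bigr)\lesssim s\diam\bigl(f_g(K)/s\bigr),
\]
with constants independent of $s$ and $g$. Finally, $s\,\chi(x/s,y/s)=w(x)w(y)\chi(x,y)$.
\end{proof}

Note that $w\leq1$ and $w(x)^2\leq s^2(1+|x|^{-2})$. We now choose the parameters.

For $b\geq2$ and $x\geq1$, give each symbol $0$ the weight $2$ and each symbol $1$ the weight $x$. The weight of a word is the product of the weights of its symbols. Define $\beta(x)>0$ by
\[
x\sum_{i=0}^{b-1}2^ie^{-(i+1)\beta(x)}=1 .
\]
By the Perron--Frobenius theorem, the total weight of the words of length $k$ that do not contain $0^b$ is comparable to $e^{\beta(x)k}$. The same holds if we count only words that begin and end with $1$. As $b\to\infty$, the number $\beta(x)$ increases to $\log(x+2)$. We fix $b$ so that
\[
\beta_0:=\beta(1)<\log3<h<\beta(q)=:\beta_1 .
\]

Let $C$ and $\lambda$ be the constants of metric expansion of $L$, and put $\theta=\sqrt\lambda$. Choose an integer $J>b$ with
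\begin{equation}\label{eqJ}
\log3+J^{-1}\log d<h\qquad\text{and}\qquad CC_1\lambda^m\leq\theta^{m+1}\ \text{ for all }m\geq J .
\end{equation}
As $a$ is not periodic, there is $\eta>0$ such that the set $E=\{|x|\leq2\eta\}$ satisfies $a\notin L^i(E)$ for $0\leq i<J$. The set $N$ shrinks to $a$ as $s\to0$. So we can fix $s$ such that
\begin{equation}\label{eqS}
N\cap L^i(E)=\emptyset\ \ (0\leq i<J),\qquad c_0s\leq2\eta,\qquad CC_1s^2(1+\eta^{-2})\leq\theta .
\end{equation}

\begin{lemma}\label{lmExpand}
For every homeomorphism $g\in\GG$, the map $f_g$ is metrically expanding.
\end{lemma}

\begin{proof}
Let $K$ be connected, and put $K_j=f_g^{k-j}(K)$ for $0\leq j\leq k$. We prove by induction on $j$ that
\begin{equation}\label{eqInd}
\diam K_j\leq C^2C_1\theta^{j-1}\diam K_0,
\end{equation}
provided that $\diam K_0$ is below a threshold independent of $k$. At each step, the inequalities already proved ensure that the earlier sets are small enough for the estimates that follow.

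Call $j\geq1$ \emph{special} if $K_j$ meets $N$. If none of $i+1,\dots,j$ is special, then $K_i=L^{j-i}(K_j)$, and hence $\diam K_j\leq C\lambda^{j-i}\diam K_i$. By Lemma~\ref{lmLocal}, the first special index $j$ satisfies $\diam K_j\leq CC_1\theta^{j-1}\diam K_0$.

Let $i<j$ be consecutive special indices, and put $m=j-i-1$. If $K_{j-1}\not\subseteq E$, then this small set lies in $\{|x|\geq\eta\}$. By Lemma~\ref{lmLocal} and \eqref{eqS},
\[
\diam K_j\leq(\theta/C)\diam K_{j-1}\leq\theta^{m+1}\diam K_i .
\]
If $K_{j-1}\subseteq E$, then $m\geq J$ by \eqref{eqS}. Lemma~\ref{lmLocal} and \eqref{eqJ} again give
\[
\diam K_j\leq C_1C\lambda^m\diam K_i\leq\theta^{m+1}\diam K_i .
\]
So all special $j$ satisfy $\diam K_j\leq CC_1\theta^{j-1}\diam K_0$, and \eqref{eqInd} follows.
\end{proof}

\subsection{Counting paths}

A \emph{pattern} is a sequence $\omega=(\omega_t)$ of zeros and ones. A $g$-path \emph{follows} $\omega$ if $y_{t+1}\in N$ whenever $\omega_t=1$, and $y_{t+1}\notin\inter N$ whenever $\omega_t=0$. This is a closed condition. If $\omega_t=0$, then $y_t=L(y_{t+1})$.

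Put $N_i=L^{-i}(N)$. By \eqref{eqS} and the inclusion $L(N)\subseteq E$, the sets $N_0,\dots,N_b$ miss $E$ and so lie in $O_{g_0}\subseteq Q$, and $N_1,\dots,N_b$ miss $N$. Suppose that a bi-infinite path follows a pattern that does not contain $0^{b+1}$. Then
\begin{equation}\label{eqWhere}
y_{t+1}\in A\cap F^{-1}(Q)\ \text{ if }\omega_t=1,\qquad y_{t+1}\in N_1\cup\dots\cup N_b\ \text{ if }\omega_t=0 .
\end{equation}
The first of these compact sets lies in $\inter N$, and the second is disjoint from $N$. Conversely, starting at a point of $N$ one can follow any pattern that does not contain $0^{b+1}$. At each zero there are then exactly two choices, by Lemma~\ref{lmLattes}.

For an open set $O\subseteq\Omega$, let $W_O$ be the function equal to $1$ on $O$, to $q$ on $\Omega\setminus O$, and to $d$ outside $\Omega$. Let $\nu\geq1$ be a function on finite patterns with $\nu(\omega\omega')\leq C_\nu\nu(\omega)\nu(\omega')$ for some constant $C_\nu$. Put
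\[
Z^\nu_k(g,O)=\sum_{\omega\in\{0,1\}^k}\nu(\omega)\,\max_y\prod_{t:\,\omega_t=0}2\prod_{t:\,\omega_t=1}W_O(y_t).
\]
The maximum is over the $g$-paths $(y_0,\dots,y_k)$ that follow $\omega=(\omega_0,\dots,\omega_{k-1})$, and is $0$ if there are none. The sequence $C_\nu Z_k^\nu$ is submultiplicative, so
\[
P^\nu(g,O):=\lim_{k\to\infty}\frac1k\log Z_k^\nu(g,O)=\inf_k\frac1k\log\bigl(C_\nu Z^\nu_k(g,O)\bigr).
\]
When $\nu\equiv1$ we omit it from the notation.

\begin{lemma}\label{lmPressure}\quad
\begin{enumerate}
\item[(i)] $e(g)\leq P(g,O_g)$ for every admissible $g$.
\item[(ii)] If $P^\nu(g,O)<h$, then $P^\nu(g',O)<h$ for all $g'$ close to $g$.
\item[(iii)] The set of admissible $g$ with $P^\nu(g,O_g)<h$ is stable.
\item[(iv)] $P(g_0,O_{g_0})<h$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Fix $y_0$ and $\omega$, and consider the paths from $y_0$ for which $y_{t+1}\in N$ exactly when $\omega_t=1$. They are the leaves of a rooted tree. A vertex at time $t$ has at most $2$ children if $\omega_t=0$, and at most $W_{O_g}(y_t)$ children if $\omega_t=1$. Put a unit mass at the root and let each vertex divide its mass equally among its children. Every leaf receives at least the reciprocal of the maximum in the definition of $Z_k$. So this maximum bounds the number of leaves.

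(ii), (iii) Choose $k$ and $h_1<h$ with $C_\nu Z_k^\nu(g,O)\leq e^{h_1k}$. Apply Lemma~\ref{lmCompare} to the closed conditions ``$y$ follows $\omega$'' and ``$y_t\notin\Omega$''. We obtain $O'\Subset O$ with $Z_k^\nu(g',O')\leq Z_k^\nu(g,O)$ for all $g'$ near $g$. Then $P^\nu(g',O)\leq P^\nu(g',O')\leq h_1$, which is (ii).

Now let $O=O_g$, and suppose in addition that $g'$ captures $(O',T)$. The times with $\omega_t=1$ and $y_t\in O'\setminus O_{g'}$ are then more than $T$ apart. Hence $P^\nu(g',O_{g'})\leq h_1+T^{-1}\log q$, which is less than $h$ for large $T$.

(iv) Suppose that $\omega_t=1$ and $y_t\notin O_{g_0}$. Then $y_t\in E$, and by \eqref{eqS} we have $y_{t-i}=L^i(y_t)\notin N$ for $0\leq i<J$, as far back as the path goes. So the $J$ symbols before $\omega_t$ are zeros, and such times are more than $J$ apart. Thus $Z_k(g_0,O_{g_0})\leq3^kd^{k/J+1}$, and we conclude by \eqref{eqJ}.
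\end{proof}

A \emph{marking} is a closed set $\WW$ of bi-infinite patterns with $\omega_0=1$ that has the following property for some $T$: if $\omega\in\WW$, then $(\omega_{t-u})_{t\in\Z}\in\WW$ for some $u\in\{1,\dots,T\}$. Let $X_\WW(g)$ be the set of points $y_0$ of the bi-infinite $g$-paths that follow a pattern in $\WW$.

\begin{lemma}\label{lmMarking}
The set $X_\WW(g)$ is compact. If it lies in an open set, then so does $X_\WW(g')$ for all $g'$ close to $g$. The set of admissible $g$ with $X_\WW(g)\subseteq O_g$ is stable.
\end{lemma}

\begin{proof}
The first two statements follow by passing to limits of paths. For the third, choose $O'$ with $X_\WW(g)\subseteq O'\Subset O_g$. If $g'$ is close to $g$, then $X_\WW(g')\subseteq O'$. So on a bi-infinite $g'$-path following $\omega\in\WW$ we have $y_0,y_{-u}\in O'$ and $y_{-u+1}\in N$ for some $u\leq T$. If $g'$ captures $(O',T)$, it follows that $y_0\in O_{g'}$.
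\end{proof}

Let $\WW_0$ be the marking that consists of all patterns with $\omega_0=1$ that do not contain $0^b$. Define
\[
\DD=\bigl\{g\text{ admissible}\bigm|P(g,O_g)<h\text{ and }X_{\WW_0}(g)\subseteq O_g\bigr\}.
\]
This set is stable by Lemmas~\ref{lmPressure} and~\ref{lmMarking}. It contains $g_0$, by Lemma~\ref{lmPressure}(iv) and \eqref{eqWhere}.

\subsection{Proof of Theorem~\ref{thmA}}

It remains to raise the entropy to $h$ without overshooting. We do this by deactivating balls that are visited only during a prescribed window of time after an occurrence of $0^b$.

\begin{prop}\label{propRaise}
Let $g\in\DD$, let $\UU$ be an open neighborhood of $g$, and let $\epsilon>0$. There is $g'\in\DD\cap\UU$ such that $\htop(f_{g''})>h-\epsilon$ for every homeomorphism $g''\in\GG$ close enough to $g'$.
\end{prop}

\begin{proof}
The \emph{age} of a time $t$ in a pattern is the least $j\geq0$ such that a block $0^b$ ends at time $t-j$. It is $\infty$ if there is no such block.

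There is $m_0$ such that $y_t\in O_g$ whenever a $g$-path follows a pattern in which $\omega_t=1$ and $t$ has finite age greater than $m_0$. Indeed, otherwise we could continue a sequence of counterexamples by ones and pass to a limit, obtaining a point of $X_{\WW_0}(g)\setminus O_g$.

Choose $h'<h$ larger than $P(g,O_g)$, $h-\epsilon$, and $\log3$. For a large integer $\ell$, let $m$ be the least integer with
\begin{equation}\label{eqM}
\beta_0m+\beta_1(\ell-m)\leq h'\ell .
\end{equation}
Since $\beta_0<h'<\beta_1$, the ratio $m/\ell$ tends to a limit in $(0,1)$ as $\ell\to\infty$. So we may assume that $m_0<m<\ell$. Call a time $t$ \emph{marked} if $\omega_t=1$ and the age of $t$ lies in $(m,\ell]$. Let $\nu(\omega)=q^j$, where $j$ is the number of marked times of $\omega$. We can take $C_\nu=q^{\ell+b}$.

\smallskip
\emph{Step 1. We have $P^\nu(g,O_g)<h$ for large $\ell$.} The constants $C_2,C_3,C_4$ in this step do not depend on $\ell$ or $k$. We have $Z_k(g,O_g)\leq C_2e^{h'k}$ for all $k$.

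In a pattern of length $k$, consider the maximal intervals of times of finite age greater than $m_0$ that contain a time of age greater than $m$. There are $p\leq k/m$ of them, and they contain all marked times. Suppose that the ages in one of them run from $m_0+1$ to $j$. The word on this interval does not contain $0^b$, and $W_{O_g}(y_t)=1$ at each of its ones. Including the factor $\nu$, the total weight of all possible words on it is thus at most
\[
C_3\exp\bigl(\beta_0j+(\beta_1-\beta_0)(\min\{j,\ell\}-m)\bigr)\leq C_3e^{h'j}.
\]
Here we used $\min\{j,\ell\}-m\leq j(\ell-m)/\ell$ and \eqref{eqM}. On the $p+1$ complementary intervals we use the bound for $Z_k$. Summing over the positions of the intervals, we get
\[
Z^\nu_k(g,O_g)\leq e^{h'k}\sum_{p\leq k/m}\binom{k+1}{2p}C_4^{\,p+1}.
\]
So $P^\nu(g,O_g)\leq h'+o(1)$ as $\ell\to\infty$, as required.

\smallskip
\emph{Step 2. Choice of $\ell$.} A \emph{period} is a word $0^bv$, where $v$ has length $\ell$, begins and ends with $1$, and does not contain $0^b$. Give weight $2$ to zeros, weight $q$ to marked ones, and weight $1$ to the other ones. The total weight $\Pi$ of all periods is at least a constant multiple of $\exp(\beta_0m+\beta_1(\ell-m))$. By the minimality of $m$, we can fix $\ell$ so large that Step~1 applies and
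\begin{equation}\label{eqPi}
\frac{\log\Pi}{\ell+b}>h-\epsilon .
\end{equation}
Let $\WW$ consist of the bi-infinite concatenations of periods in which time $0$ is marked. It is a marking, and $X_\WW(g)\subseteq O_g$ because $m>m_0$.

\smallskip
\emph{Step 3. Deactivation.} The set
\[
\DD'=\bigl\{g_1\in\DD\cap\UU\bigm|P^\nu(g_1,O_{g_1})<h\text{ and }X_\WW(g_1)\subseteq O_{g_1}\bigr\}
\]
is stable and contains $g$. By Proposition~\ref{propBaire}, its closure contains a homeomorphism $g_*$. Take $g_1\in\DD'$ very close to $g_*$. Let $O^+$ be the union of the active balls of $g_1$ that meet $X_\WW(g_1)$, and let $O^-$ be the union of the other active balls.

Suppose that a $g_1$-path follows $\omega$, is defined for at least $\ell+b$ steps before time $t$, and has $\omega_t=1$ and $y_t\in O^+$. By Lemma~\ref{lmFinite}(ii), during these steps it is very close to a path that follows a pattern of $\WW$, with $t$ corresponding to time $0$. By \eqref{eqWhere}, the two patterns agree there. Hence $t$ is marked in $\omega$. This has two consequences:
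\[
P(g_1,O^-)\leq P^\nu(g_1,O_{g_1})<h\qquad\text{and}\qquad X_{\WW_0}(g_1)\subseteq O^- .
\]

The finite sets $g_1(O^+)$ and $g_1(O^-)$ are disjoint and lie in $\inter Q$. Choose a diffeomorphism $\xi$, supported in $Q$ and $C^1$-close to the identity, that fixes $g_1(O^-)$ pointwise and moves $g_1(O^+)$ off the nowhere dense set $F(B_F)$. Put $g'=\xi\circ g_1$. This map is admissible, and $O_{g'}\supseteq O^-$. If $\xi$ is close enough to the identity, then Lemmas~\ref{lmPressure}(ii) and~\ref{lmMarking} give $g'\in\DD\cap\UU$ and $X_\WW(g')\subseteq O^+$.

\smallskip
\emph{Step 4. The lower bound.} Let $g''\in\GG$ be a homeomorphism close to $g'$. Then $X_\WW(g'')\subseteq O^+$, and $g''(O^+)$ lies in a compact subset of $\Omega\setminus F(B_F)$.

Fix a left-infinite $g''$-path that follows a concatenation of periods and stops at the end of a period. Such a path exists by compactness. Extend it along all possible sequences of $j$ further periods. At each zero use both choices, at each marked time use all $q$ choices, and at each other time use one choice. Every extension continues to a bi-infinite path, so at marked times we do have $y_t\in O^+$, and $q$ distinct choices.

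This produces $\Pi^j$ paths of length $j(\ell+b)$. When two of them first differ, their distance is at least a constant $\sigma>0$ independent of $j$. Indeed, the two points either lie in the two different compact sets in \eqref{eqWhere}, or are distinct preimages of a point in a fixed compact set free of branch values. Read backwards, these paths are $\sigma$-separated orbits of $f_{g''}$. By \eqref{eqPi}, $\htop(f_{g''})>h-\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
By Proposition~\ref{propRaise}, for each $j\in\N$ there is a dense open subset of $\overline\DD$ in which every homeomorphism $g$ satisfies $\htop(f_g)>h-1/j$. By Proposition~\ref{propBaire} and Baire's theorem, some homeomorphism $g\in\overline\DD$ lies in all these sets. So $\htop(f_g)\geq h$. The map $f_g$ has degree $d$ and is expanding by Lemma~\ref{lmExpand}. Since $g$ is a limit of elements of $\DD$, Lemmas~\ref{lmLSC} and~\ref{lmPressure}(i) give $\htop(f_g)\leq h$.
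\end{proof}

\section{Maps without periodic branch points}\label{sctB}

Let $F$, $\lambda$, and $\delta$ be as in Theorem~\ref{thmB}, and put $d=\deg F$. By Lemma~\ref{lmBasic}(iv), the Assumptions hold with
\[
\Omega=N=Q=M,\qquad V=F(B_F),\qquad\text{and any }\Lambda\in(1,1/\lambda).
\]
Now $\Psi_g(y)=F^{-1}(g(y))$ and $f_g=g^{-1}\circ F$. Put $\theta=\lambda\Lambda<1$. For a homeomorphism $g\in\GG$, the map $f_g$ satisfies \eqref{eqOneStep} with $\theta$ and $\delta/\Lambda$ in place of $\lambda$ and $\delta$. In particular it is expanding.

Let $g\in\GG$ be arbitrary. Cut a shortest geodesic from $g(y)$ to $g(y')$ into pieces of length at most $\delta$, and apply Lemma~\ref{lmBasic}(ii) and \eqref{eqOneStep} to them in turn. This shows that
\begin{equation}\label{eqContract}
\text{for each }x\in\Psi_g(y)\text{ there is }x'\in\Psi_g(y')\text{ with }\rho(x,x')\leq\theta\rho(y,y').
\end{equation}

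\subsection{Technical lemmas}

Fix $\epsilon>0$ and $v\in V$. Let $g_0$ be a pinching centered at $v$ with $\Lip(g_0)<\Lambda$ and $\|g_0-\id\|<\epsilon$. Choose $\epsilon_0<\frac14\diam M$ such that $K_0=\overline B(v,\epsilon_0)$ lies in $O_{g_0}$. Choose $k_0\in\N$ with $\theta^{k_0}\diam M<\epsilon_0$, and put
\[
p=d^{-k_0},\qquad\alpha=\frac{p}{8k_0},\qquad u=(1-p)^{1/(2k_0)} .
\]
For each integer $P\geq k_0$ choose a multiple $M_P$ of $k_0$, so large that $1+\sum_Pu^{M_P}\leq u^{-\alpha/2}$.

Consider a path $(y_0,y_1,\dots)$. A time $t$ is \emph{repetitive} if for some $P\geq k_0$ we have $t\geq M_P+P$ and
\[
\rho(y_j,y_{j-P})<\epsilon_0\qquad\text{for all }j\in(t-M_P,t].
\]
It is \emph{tested} if $y_t\in K_0$ and $t$ is not repetitive. For each $t$ this is a closed condition on the path, and a tested time remains tested when an initial segment of the path is removed.

For an open set $O$, let $b_k(g,O)$ be the largest possible number of tested times $t<k$ with $y_t\notin O$ along a $g$-path. This sequence is subadditive. Put $b(g,O)=\lim_kb_k(g,O)/k=\inf_kb_k(g,O)/k$, and let
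\[
\DD=\bigl\{g\text{ admissible}\bigm|\|g-\id\|<\epsilon\text{ and }b(g,O_g)<\alpha\bigr\}.
\]
Then $g_0\in\DD$, because $K_0\subseteq O_{g_0}$.

\begin{lemma}\label{lmBStable}
If $b(g,O)<\alpha$, then $b(g',O)<\alpha$ for all $g'$ close to $g$. The set $\DD$ is stable.
\end{lemma}

\begin{proof}
Choose $k$ with $\alpha'=b_k(g,O)/k<\alpha$. Lemma~\ref{lmCompare} gives $O'\Subset O$ such that $b(g',O)\leq b(g',O')\leq\alpha'$ for $g'$ near $g$. If $O=O_g$ and $g'$ also captures $(O',T)$, then the visits of a $g'$-path to $O'\setminus O_{g'}$ are more than $T$ apart. So $b(g',O_{g'})\leq\alpha'+1/T$, which is less than $\alpha$ for large $T$.
\end{proof}

\begin{lemma}\label{lmGap}
There is $c>0$ such that $e(g)\leq\log d-c$ for all $g\in\DD$.
\end{lemma}

\begin{proof}
Fix $y_0$, and generate a random $g$-path of length $k$ by choosing $y_{t+1}$ uniformly in $\Psi_g(y_t)$. Each path has probability at least $d^{-k}$. Since $g$ is surjective, every point $x$ is the endpoint of some path of length $k_0$. By \eqref{eqContract}, from any point there is then a path of length $k_0$ that ends within $\epsilon_0$ of $x$. Therefore, conditionally on the path up to time $t$:
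\begin{enumerate}
\item[(a)] $y_{t+k_0}\in K_0$ with probability at least $p$;
\item[(b)] for any given $z\in M$, we have $\rho(y_{t+k_0},z)\geq\epsilon_0$ with probability at least $p$.
\end{enumerate}
We divide the paths into three classes.

\emph{Paths with fewer than $3\alpha k$ visits to $K_0$ before time $k$.} By (a), the number of visits stochastically dominates a binomial variable with parameters $\lfloor(k-1)/k_0\rfloor$ and $p$. Its mean is asymptotic to $8\alpha k$. So for large $k$ this class has probability at most $e^{-c_1k}$, where $c_1>0$ depends only on $p$ and $k_0$.

\emph{Paths with at least $\alpha k$ repetitive times before time $k$.} Starting from the last repetitive time, greedily select disjoint intervals $(t-M_P,t]$, each as in the definition, that cover all repetitive times. Their total length is at least $\alpha k$. Now prescribe such a family of intervals, together with their lags $P$. Since $P\geq k_0$, we can apply (b) once for every $k_0$ steps in each interval, with $z=y_{j-P}$. So the probability that the family occurs is at most
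\[
\prod u^{2M_P}\leq u^{\alpha k}\prod u^{M_P}.
\]
Summing over all families, the probability of this class is at most
\[
u^{\alpha k}\Bigl(1+\sum_Pu^{M_P}\Bigr)^k\leq u^{\alpha k/2}.
\]

\emph{The remaining paths.} They have at least $2\alpha k$ tested times. If $k$ is large, then $b_k(g,O_g)\leq\alpha k$, so they visit $O_g$ at least $\alpha k$ times. At each such visit there are at most $d-1$ choices. Each of these paths thus has probability at least $d^{-k}(1-1/d)^{-\alpha k}$.

For large $k$, the number of paths is therefore at most $d^k\bigl(e^{-c_1k}+u^{\alpha k/2}+(1-1/d)^{\alpha k}\bigr)$.
\end{proof}

A \emph{$P$-cycle} of $g$ is a bi-infinite $g$-path with $y_{t+P}=y_t$ for all $t$. Let $\mathcal R_P$ be the set of $g\in\GG$ such that $g(y_t)\notin V$ for all points $y_t$ of all $P$-cycles of $g$. By compactness, $\mathcal R_P$ is open.

\begin{lemma}\label{lmCycles}
For each $P\geq k_0$, the set $\mathcal R_P\cap\overline\DD$ is dense in $\overline\DD$.
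\end{lemma}

\begin{proof}
By Proposition~\ref{propBaire}, it suffices to approximate a given homeomorphism $g_*\in\overline\DD$. Take $g\in\DD$ very close to $g_*$.

\emph{Cycles are isolated.} Let $(z_t)$ be a $P$-cycle of $g$. Choose $\sigma>0$ such that distinct points of each set $\Psi_g(z_t)$ are more than $2\sigma$ apart. Suppose that $\tilde g\in\GG$ agrees with $g$ at all points $z_t$, and that $(y_t)$ is a $P$-cycle of $\tilde g$ that is $\sigma$-close to $(z_t)$. By \eqref{eqContract}, some point of $\Psi_g(z_t)$ is within $\theta\rho(y_t,z_t)$ of $y_{t+1}$, and this point must be $z_{t+1}$. By periodicity, $y_t=z_t$ for all $t$. Taking $\tilde g=g$, we see by compactness that $g$ has finitely many $P$-cycles. Let $X$ be the finite set of their points.

\emph{Balls near cycles are not needed.} Let $O^-$ be the union of the active balls of $g$ whose closures miss $X$. Suppose that a $g$-path has $y_t\in O_g\setminus O^-$ with $t\geq M_P+P$. By Lemma~\ref{lmFinite}(ii), it is $\epsilon_0/2$-close to a $P$-cycle during the last $M_P+P$ steps. So $t$ is repetitive, and hence not tested. It follows that $b(g,O^-)=b(g,O_g)<\alpha$.

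\emph{Enclosing the cycles in inner balls.} Write $g=H\circ\kappa$. Two pinchings with the same inner balls differ by postcomposition with a bi-Lipschitz homeomorphism. So we may shrink the radii $R_i$ until $X$ misses each shell $\overline B(x_i,R_i)\setminus\overline B(x_i,r_i)$. Form a new pinching $\tilde\kappa$ as follows. Increase each $r_i$ slightly. At each point of $X$ outside the closed inner balls, add a new ball with a tiny outer radius and a much smaller inner radius. Then $\tilde\kappa=\kappa\circ\psi$, where $\psi$ is close to the identity and $\Lip(\psi)$ is close to $1$.

Thus $\tilde g=H\circ\tilde\kappa$ is admissible, is as close to $g$ as we wish, and agrees with $g$ on $X$ and on $O^-$. Each $P$-cycle of $\tilde g$ is close to a $P$-cycle of $g$, and so equals it by the first step. All these cycles lie in the open inner balls of $\tilde g$.

\emph{Moving the cycles off $V$.} The finite sets $\tilde g(X)$ and $\tilde g(O^-)$ are disjoint. Choose a diffeomorphism $\xi$, $C^1$-close to the identity, that fixes $\tilde g(O^-)$ pointwise and moves $\tilde g(X)$ off the nowhere dense set $V$. The map $g'=\xi\circ\tilde g$ is admissible, and $O_{g'}\supseteq O^-$. If $g'$ is close enough to $g$, then $g'\in\DD$ by Lemma~\ref{lmBStable}. If $\xi$ is close enough to the identity, then the $P$-cycles of $g'$ lie in the inner balls that meet $X$. On these balls $g'$ takes values outside $V$. Hence $g'\in\mathcal R_P$.
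\end{proof}

\subsection{Proof of Theorem~\ref{thmB}}

By Proposition~\ref{propBaire}, Lemmas~\ref{lmBStable} and~\ref{lmCycles}, and Baire's theorem, there is a homeomorphism $g\in\overline\DD$ that lies in $\mathcal R_P$ for all $P\geq k_0$. Put $\varphi=g^{-1}$. Then $\|\varphi-\id\|\leq\epsilon$, and $f=\varphi\circ F=f_g$ is expanding. Lemmas~\ref{lmLSC} and~\ref{lmGap} give $\htop(f)\leq\log d-c$.

Suppose that $x\in B_f=B_F$ is periodic under $f$. Its reversed orbit is a $P$-cycle of $g$ for some $P\geq k_0$. This cycle contains $f(x)$, and $g(f(x))=F(x)\in V$. This contradicts $g\in\mathcal R_P$. So $f$ has no periodic branch points. \qed

\end{document}
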